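# A short proof of the Nicklasson–Tsakiris dependence criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Nicklasson and Tsakiris on the determinantal matroid says that a set which nearly fills a union of thinly overlapping submatrices is dependent. We prove it, under a slightly weaker hypothesis, by deleting redundant generators of a field and counting those that remain. The proof uses no matroid theory and never has to show that a set is independent. We also show that the alternative proof suggested by the same authors, through heights of ideals, cannot work.

## 1. The theorem and previous work

Let $k$ be a field, let $r<\min(m,n)$, and let $Z=(z_{ij})$ be an $m\times n$ matrix of indeterminates. The $(r+1)$-minors of $Z$ generate a prime ideal $I_{r+1}(Z)$. Let $X=(x_{ij})$ be the image of $Z$ in the fraction field of $k[Z]/I_{r+1}(Z)$.

For $S\subseteq[m]\times[n]$, write $X_S=(x_{ij})_{(i,j)\in S}$. By definition, $S$ is *dependent* in the determinantal matroid if the family $X_S$ is algebraically dependent over $k$.

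**Theorem 1** (Nicklasson–Tsakiris [NT, Theorem 5.9]). *Let $R_\alpha=I_\alpha\times J_\alpha\subseteq[m]\times[n]$, for $\alpha=1,\dots,s$, be rectangles with $|I_\alpha|,|J_\alpha|>r$. Suppose that each overlap*
$$R_\alpha\cap(R_1\cup\dots\cup R_{\alpha-1})$$
*lies in at most $r$ rows or in at most $r$ columns. Put*
$$T=\bigcup_{\alpha=1}^s R_\alpha,\qquad d=\sum_{\alpha=1}^s(|I_\alpha|-r)(|J_\alpha|-r).$$
*Then every $\Omega\subseteq[m]\times[n]$ with $|T\setminus\Omega|<d$ is dependent.*

### Known arguments

The only proof I know in the literature is the original one. It covers $T$ by $d$ squares of side $r+1$ and shows that each square is dependent and meets its predecessors in an independent set. This step rests on three lemmas [NT, Lemmas 5.4–5.6], which are derived from results of Tsakiris [Ts]. The Rado–Asche elimination theorem for matroids ([As], [NT, Theorem 5.3]) then gives the conclusion. The case $s=1$ is treated separately, using the dimension of the determinantal variety.

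Standard tools of rigidity theory can shorten this in two ways.

- One can replace the Rado–Asche theorem by the rank bound for sequences of circuits in [CJT, Lemma 3.3]. One must then know that the squares are circuits.
- One can apply submodularity of matroid rank directly to the rectangles. One must then bound the rank of each rectangle and prove that each overlap is independent.

All three arguments combine a dependence statement, an independence statement and a general fact about matroids.

Nicklasson and Tsakiris also suggest a further proof, conditional on an inequality between heights of ideals [NT, Question 5.13].

### What is new

The proof in §2 needs neither the independence statement nor the matroid fact. It has no auxiliary lemmas and no case distinction, and it does not use the dimension of the determinantal variety. It also gives slightly more:

- Each overlap need only be covered by $r$ rows *together with* $r$ columns.
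- All entries of $X_T$ are rational functions of $|T|-d$ explicitly specified entries.

The ingredients are classical. Recovering entries one at a time from vanishing minors is the closure procedure of Király and Tomioka [KT]; see also [KTT]. It appears in [NT, Proposition 6.10] as a test for unique completability. The link between such closure procedures and matroid rank goes back to Kalai [Ka]. The minors used below are the ones chosen in [NT]. The simplification is to solve these equations, in a suitable order, instead of eliminating between them.

Section 3, which is not needed for Theorem 1, answers [NT, Question 5.13] negatively. It gives a set that Theorem 1 detects and the height criterion of [NT] does not.

## 2. Proof of Theorem 1

All $(r+1)$-minors of $X$ vanish. No $r$-minor vanishes, because $I_{r+1}(Z)$ is generated by forms of degree $r+1$. Let $A$ be a set of $r$ rows and $B$ a set of $r$ columns, and let $i\notin A$, $j\notin B$. Solving $\det X_{A\cup\{i\},B\cup\{j\}}=0$ for $x_{ij}$ gives
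$$x_{ij}=X_{i,B}\,(X_{A,B})^{-1}X_{A,j}.\tag{1}$$

In each $R_\alpha$, choose $r$ rows and $r$ columns that together cover its overlap with the earlier rectangles. Let $C_\alpha$ be the block of $R_\alpha$ outside these rows and columns. It has $(|I_\alpha|-r)(|J_\alpha|-r)$ positions and meets no earlier rectangle. By (1), the entries in $C_\alpha$ are rational functions of those in $R_\alpha\setminus C_\alpha$.

Delete $C_s,C_{s-1},\dots,C_1$ from $T$, in this order. When the turn of $C_\alpha$ comes, all of $R_\alpha$ is still present, since the blocks deleted so far miss it. So no deletion changes the field generated by the remaining entries, and exactly $d$ positions are deleted in total.

Thus $k(X_T)$ is generated over $k$ by $|T|-d$ elements, and has transcendence degree at most $|T|-d$. Since
$$|T\cap\Omega|=|T|-|T\setminus\Omega|>|T|-d,$$
the entries indexed by $T\cap\Omega$ are algebraically dependent. ∎

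**Example.** Take $r=2$, $R_1=\{1,2,3\}^2$ and $R_2=\{3,4,5\}^2$, as in [NT, Example 5.8]. Choose $C_1=\{(3,3)\}$ and $C_2=\{(5,5)\}$:
$$\begin{pmatrix}
\bullet&\bullet&\bullet&&\\
\bullet&\bullet&\bullet&&\\
\bullet&\bullet&C_1&\bullet&\bullet\\
&&\bullet&\bullet&\bullet\\
&&\bullet&\bullet&C_2
\end{pmatrix}.$$
The 15 dots determine $x_{33}$, and then $x_{55}$. Hence any 16 of the 17 positions are dependent.

**Remark.** The one general fact used, that $N$ elements of a field $k(y_1,\dots,y_t)$ are algebraically dependent when $N>t$, is itself a count. Write the elements as $f_i(y)/g(y)$, where $f_i$ and $g$ have degree at most $D$. Their $\binom{L+N}{N}$ monomials of degree at most $L$, multiplied by $g(y)^L$, lie in a $k$-vector space of dimension at most $\binom{LD+t}{t}$. For large $L$ these monomials are therefore linearly dependent.

## 3. Heights cannot replace this argument

For $S\subseteq[m]\times[n]$, let $\mathfrak a_S\subseteq k[Z_S]$ be the ideal generated by the $(r+1)$-minors supported on $S$. Put $\operatorname{rk}S=\operatorname{trdeg}_k k(X_S)$. The kernel of $k[Z_S]\to k[X_S]$ is a prime of height $|S|-\operatorname{rk}S$ containing $\mathfrak a_S$, so
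$$\operatorname{ht}\mathfrak a_S\le |S|-\operatorname{rk}S.\tag{2}$$

If $\operatorname{ht}\mathfrak a_S>|S\setminus\Omega|$ for some $S$, then (2) gives $\operatorname{rk}S<|S\cap\Omega|$, and $\Omega$ is dependent. This is the *height criterion* [NT, Theorem 5.1].

Question 5.13 of [NT] asks whether $\operatorname{ht}\mathfrak a_T\ge d$ in the setting of Theorem 1. That would make Theorem 1 a consequence of the height criterion. Conjecture 5.15 of [NT] asserts that the height criterion detects every dependent set.

**Proposition 2.** *Let $k$ be any field, $r=4$ and $m=n=23$. There are rectangles and a set $\Omega$ satisfying the hypotheses of Theorem 1 such that*
$$\operatorname{ht}\mathfrak a_S\le|S\setminus\Omega|\qquad\text{for every }S\subseteq[23]^2.$$
*In particular, Question 5.13 has a negative answer and Conjecture 5.15 is false.*

*Proof.* Put $K=\{1,2,3\}$ and $Q=K\times K$. For $\alpha=1,\dots,10$, put
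$$P_\alpha=\{2\alpha+2,\,2\alpha+3\},\qquad R_\alpha=(K\cup P_\alpha)^2.$$
Let $T=\bigcup_\alpha R_\alpha$ and $\Omega=T\setminus Q$, so that $|\Omega|=160$. Every overlap lies in $Q$, and $|T\setminus\Omega|=9<10=d$. Thus Theorem 1 applies.

**Case 1: $S\subseteq T$.** A $5\times5$ submatrix inside $T$ has at least two rows and two columns outside $K$. All of these must belong to the same $P_\alpha$, so the submatrix is $R_\alpha$. Its determinant vanishes when $Z_Q=0$, because three of its rows are then supported in two columns.

Hence either $\mathfrak a_S=0$, or $Q\subseteq S$ and $\mathfrak a_S$ lies in the ideal generated by the nine variables $Z_Q$. In both cases $\operatorname{ht}\mathfrak a_S\le|S\setminus\Omega|$. Taking $S=T$ already answers the question.

**Case 2: $S$ contains a position $e\notin T$.** Replacing $S$ by $S\cup\Omega$ does not lower the height and does not change $S\setminus\Omega$. So assume $S\supseteq\Omega$. By (2), it suffices to show that $\operatorname{rk}(\Omega\cup\{e\})\ge160$. This follows from two claims.

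*Claim A: $\operatorname{rk}(T\cup\{e\})\ge160$.*

Let $H\subseteq T$ consist of the 129 positions in the first three rows or the first three columns. View the other positions as the edges of $K_{20,20}$. Choose three of the four edges in each $P_\alpha\times P_\alpha$. Together with $e$, which joins two different blocks, they form a forest with 31 edges. Extend it to a spanning tree $G$, which has 39 edges.

Apply (1) with $A=K\cup\{i'\}$ and $B=K\cup\{j'\}$. It expresses $x_{ij}$ rationally in terms of $X_H$ and $x_{ij'},x_{i'j'},x_{i'j}$. By induction on the length of the path $i,j',i',\dots,j$ in $G$, every entry of $X$ lies in $k(X_{H\cup G})$.

The field $k(X)$ has transcendence degree $r(m+n-r)=168$ [BV], and $|H\cup G|=168$. Hence $H\cup G$ is independent. It contains $129+31=160$ positions of $T\cup\{e\}$, which proves the claim.

*Claim B: the entries of $X_Q$ are algebraic over $k(X_\Omega)$.*

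We use the Jacobian criterion [La, Ch. VIII, §5]: if $y_1,\dots,y_t$ satisfy $t$ polynomial equations over a field $F$, and the Jacobian determinant is nonzero at $y$, then the $y_i$ are algebraic over $F$.

Index nine of the ten minors $\det Z_{R_\alpha}$ as $p_{ab}$, for $(a,b)\in Q$. They lie in $k[Z_\Omega][Z_Q]$ and vanish at $X$. It suffices to show that
$$\Delta=\det\left(\frac{\partial p_{ab}}{\partial z_{uv}}\right)_{(a,b),(u,v)\in Q}$$
does not lie in $I_5(Z)$. We do so by finding a matrix $M$ of rank at most 4 with $\Delta(M)\ne0$.

Label rows and columns $1,2,3$ by their own indices. In the submatrix of $p_{ab}$, label the two other rows $a,4$ and the two other columns $b,4$. Label the remaining rows and columns $4$. Set $M_{ij}=1$ if row $i$ and column $j$ have the same label, and $M_{ij}=0$ otherwise. There are only four labels, so $M$ has rank at most 4.

In the submatrix of $M$ belonging to $p_{ab}$, row $a$ and column $b$ are each repeated. Its cofactor at $(u,v)\in Q$ therefore vanishes unless $(u,v)=(a,b)$. Deleting row $a$ and column $b$ leaves a permutation matrix. So the Jacobian matrix at $M$ is diagonal with entries $\pm1$, and $\Delta(M)=\pm1$. This proves the claim.

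Together, the claims give $\operatorname{rk}(\Omega\cup\{e\})=\operatorname{rk}(T\cup\{e\})\ge160$. ∎

**Relation to Tyomkyn's examples.** In characteristic zero, the failure of Conjecture 5.15 also follows from recent work of Tyomkyn [Ty]. He works with the generic $(r,r)$-birigidity matroid, which in that characteristic is the determinantal matroid. For every $r\ge2$ he constructs a circuit $\Omega$ that is a flat and contains no square of side $r+1$. For such a set, $\mathfrak a_S=0$ when $S\subseteq\Omega$, and $\operatorname{rk}(S\cup\Omega)\ge|\Omega|$ otherwise. By (2), the height criterion misses it.

Theorem 1 misses it too. Otherwise §2 would give $\operatorname{rk}(T\cup\Omega)<|\Omega|$, forcing $T\subseteq\Omega$. What Proposition 2 adds is an example, valid in every characteristic, that separates the two criteria.

## References

[As] D. S. Asche, *Minimal dependent sets*, J. Austral. Math. Soc. 6 (1966), 259–262.

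[BV] W. Bruns and U. Vetter, *Determinantal Rings*, Lecture Notes in Mathematics 1327, Springer, 1988.

[CJT] K. Clinch, B. Jackson and S. Tanigawa, *Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization*, Discrete Analysis (2022); arXiv:1911.00207.

[Ka] G. Kalai, *Weakly saturated graphs are rigid*, Ann. Discrete Math. 20 (1984), 189–190.

[KT] F. Király and R. Tomioka, *A combinatorial algebraic approach for the identifiability of low-rank matrix completion*, arXiv:1206.6470.

[KTT] F. Király, L. Theran and R. Tomioka, *The algebraic combinatorial approach for low-rank matrix completion*, J. Mach. Learn. Res. 16 (2015), 1391–1436.

[La] S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.

[NT] L. Nicklasson and M. C. Tsakiris, *On the determinantal matroid*, arXiv:2502.18222.

[Ts] M. C. Tsakiris, *Results on the algebraic matroid of the determinantal variety*, arXiv:2002.05082.

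[Ty] M. Tyomkyn, *Generic tensor products are not maximal*, arXiv:2610.37616.
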